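\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\co}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Positivity in indefinite rank 2]{Positivity in rank $2$ cluster algebras of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sherman and Zelevinsky described the positive elements of rank~$2$ cluster algebras of finite and affine type. We describe them in indefinite type, where they are not generated by any basis. The positive cone meets every finite-dimensional subspace in a polyhedral cone, and positivity is decidable. We also find all the sign patterns that a positive element can have in the greedy basis.
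\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An element of a cluster algebra is called positive if its Laurent expansion in every cluster has nonnegative coefficients. Sherman and Zelevinsky~\cite{SZ} determined all positive elements of the rank~$2$ algebra $\A(b,c)$ for $bc\le 4$: they are the nonnegative combinations of one canonical basis. They asked what happens for $bc>4$. Later work gave the following information.

\begin{itemize}
\item Lee, Li and Zelevinsky~\cite{LLZ1} constructed the greedy basis, which consists of indecomposable positive elements. It coincides with the theta basis of~\cite{GHKK}, as shown in~\cite{CGM}.
\item For each pair with $bc>4$, the same three authors~\cite{LLZ2} found a positive element with a negative greedy coefficient. Hence no basis generates the positive elements, contrary to a conjecture of Fock and Goncharov~\cite{FG}.
\item Mandel~\cite{M} showed that theta functions do generate the positive elements if positivity is required everywhere in the scattering diagram, and not only in clusters. For the case in which the clusters are dense in that diagram, see also~\cite{D}.
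\end{itemize}

These results leave the positive elements of $\A(b,c)$ undescribed for $bc>4$. The definition imposes infinitely many inequalities, and in~\cite{LLZ2} checking them for one three-term element occupies most of the paper.

Here we solve the problem for all $b$ and $c$. On each finite-dimensional subspace, finitely many of the inequalities imply all the others (Theorem~\ref{th:poly}). They can be found by an algorithm (Theorem~\ref{th:decide}). A simple condition on imaginary roots determines which greedy coefficients can be negative (Theorem~\ref{th:signs}). The main step is an asymptotic comparison of the Laurent coefficients of two greedy elements (Proposition~\ref{pr:dom}).

This falls short of describing the positive elements of arbitrary cluster algebras. We prove nothing in rank greater than~$2$, and we give no bound on the running time of the algorithm.

\section{Main results}

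Fix positive integers $b,c$. The algebra $\A=\A(b,c)$ is the subring of $\QQ(y_1,y_2)$ generated by the elements $y_m$, $m\in\ZZ$, where $y_{m-1}y_{m+1}$ equals $y_m^b+1$ for odd $m$ and $y_m^c+1$ for even $m$. Every $y\in\A$ is a Laurent polynomial in each cluster $\{y_m,y_{m+1}\}$. Let $\Pos$ be the set of $y\in\A\otimes\RR$ for which all these expansions have nonnegative coefficients. The \emph{positive} elements are the nonzero elements of $\Pos\cap\A$.

\emph{We assume throughout that $bc>4$.} For $bc\le4$, Theorems~\ref{th:poly} and~\ref{th:decide} follow from~\cite{SZ}.

\subsection{Roots and greedy elements}
Let $Q=\ZZ^2$, with standard basis $\alpha_1,\alpha_2$. Put
$$r_\pm=\frac{bc\pm\sqrt{bc(bc-4)}}{2b},\qquad s(a_1,a_2)=r_+a_1-a_2,\qquad t(a_1,a_2)=a_2-r_-a_1 .$$
The numbers $r_\pm$ are irrational, and
$$(r_+-r_-)\det(\alpha,\beta)=s(\alpha)t(\beta)-t(\alpha)s(\beta).$$
Let $K=\{s\ge0,\ t\ge0\}\subset\RR^2$. The nonzero lattice points of $K$ form the set $\Phi$ of positive imaginary roots. We also need
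$$L=b\ZZ\times c\ZZ,\qquad H_-=\{\gamma\in Q: s(\gamma)>0\},\qquad H_+=\{\gamma\in Q:t(\gamma)>0\}.$$

Let $\alpha(m)$ be the denominator vector of $y_m$. Thus $\alpha(0)=\alpha_2$, $\alpha(1)=-\alpha_1$, $\alpha(2)=-\alpha_2$ and $\alpha(3)=\alpha_1$. By \cite[Section~3]{SZ}, the vectors $\alpha(m),\alpha(m+1)$ form a basis of $Q$. The cones $C_m$ that they span follow each other counterclockwise and cover the complement of~$K$. They approach the boundary ray $K\cap\{s=0\}$ as $m\to-\infty$, and the ray $K\cap\{t=0\}$ as $m\to+\infty$.

The greedy elements $x[\alpha]$, $\alpha\in Q$, are positive and form a $\ZZ$-basis of $\A$ \cite[Theorem~1.7]{LLZ1}. For $\alpha\notin\Phi$, the element $x[\alpha]$ is the cluster monomial with denominator vector~$\alpha$. We write
$$y=\sum_\alpha a_\alpha(y)\,x[\alpha].$$

\subsection{Limit coefficients}
For $\gamma=p\,\alpha(m)+p'\alpha(m+1)\in Q$, let $\co{y}{\gamma}_m$ be the coefficient of $y_m^{p}y_{m+1}^{p'}$ in the expansion of $y$ in the $m$th cluster.

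\begin{proposition}\label{pr:crit}
For fixed $y$ and $\gamma$, the sequence $\co{y}{\gamma}_m$ stabilizes as $m\to\pm\infty$. Denote its limits by $\co{y}{\gamma}_\pm$. Then $y\in\Pos$ if and only if
\begin{equation}\label{eq:crit}
a_\alpha(y)\ge0\ \ (\alpha\notin\Phi),\qquad \co{y}{\gamma}_-\ge0\ \ (\gamma\in H_-),\qquad \co{y}{\gamma}_+\ge0\ \ (\gamma\in H_+).
\end{equation}
\end{proposition}

Proposition~\ref{pr:formula} below expresses the limit coefficients as sums of positive terms. The system \eqref{eq:crit} is still infinite, even for a single imaginary greedy element. Our main theorem removes this difficulty.

\subsection{The positive cone}

\begin{theorem}\label{th:poly}
Let $S\subset Q$ be finite, and let $V_S$ be the real span of the $x[\alpha]$ with $\alpha\in S$. On $V_S$, finitely many of the inequalities \eqref{eq:crit} imply all of them. Consequently:
\begin{enumerate}
\item $\Pos\cap V_S$ is a rational polyhedral cone, and the monoid $\Pos\cap\A\cap V_S$ is finitely generated;
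\item there is an $N$ such that $y\in V_S$ lies in $\Pos$ as soon as its coefficients are nonnegative in the clusters with $|m|\le N$.
\end{enumerate}
\end{theorem}

Every finite-dimensional subspace of $\A\otimes\RR$ lies in some $V_S$.

\begin{theorem}\label{th:decide}
There is an algorithm that decides whether a given element of $\A(b,c)$ is positive. There is also an algorithm that computes, from $b$, $c$ and $S$, a number $N$ as in Theorem~\ref{th:poly}.
\end{theorem}

\subsection{Sign patterns}
For $\alpha,\beta\in Q$ with $\alpha-\beta\in L\cap\Phi$, write
$$\beta\prec_-\alpha\ \text{ if }\det(\beta,\alpha)>0,\qquad \beta\prec_+\alpha\ \text{ if }\det(\beta,\alpha)<0 .$$

\begin{theorem}\label{th:signs}
Let $S^+$ and $S^-$ be disjoint finite subsets of $Q$, not both empty. The following are equivalent.
\begin{enumerate}
\item Some positive element $y$ has $a_\alpha(y)>0$ on $S^+$, $a_\alpha(y)<0$ on $S^-$, and $a_\alpha(y)=0$ elsewhere.
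\item Each $\beta\in S^-$ lies in $\Phi$, and there are $\alpha',\alpha''\in S^+$ with $\beta\prec_-\alpha'$ and $\beta\prec_+\alpha''$.
\end{enumerate}
\end{theorem}

\begin{example}
For $b=c=3$, the positive element of~\cite{LLZ2} is $x[4,7]+x[7,4]-x[1,1]$. Here $(1,1)\prec_-(4,7)$ and $(1,1)\prec_+(7,4)$, because $(3,6)$ and $(6,3)$ lie in $L\cap\Phi$. Theorem~\ref{th:signs} shows that every negative coefficient arises in this way.
\end{example}

\begin{corollary}\label{cor:neg}
A greedy element occurs with a negative coefficient in some indecomposable positive element if and only if it is not a cluster monomial.
\end{corollary}

Section~\ref{sec:lines} computes the limit coefficients and proves Proposition~\ref{pr:crit}. Section~\ref{sec:growth} compares their growth. The remaining statements above are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:coeff} treats algebras with coefficients.

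\section{Limit coefficients and broken lines}\label{sec:lines}

The isomorphism $\A(b,c)\cong\A(c,b)$ given by $y_m\mapsto y_{3-m}$ interchanges the signs $+$ and $-$ in all our statements. We therefore work with the sign $-$ and write $H=H_-$. The \emph{slope} of $\gamma\in H$ is $\mu(\gamma)=t(\gamma)/s(\gamma)$; it increases counterclockwise. We put $y^w=y_1^{w_1}y_2^{w_2}$ and $|w|=|w_1|+|w_2|$.

The matrix $\tau=\left(\begin{smallmatrix}bc-1&-b\\ c&-1\end{smallmatrix}\right)$ preserves $Q$, $L$ and $\det$. It satisfies
$$s\circ\tau=\lambda s,\qquad t\circ\tau=\lambda^{-1}t,$$
where $\lambda>1$ and $\lambda+\lambda^{-1}=bc-2$.

\subsection{Background on the scattering diagram}
We use the denominator vector scattering diagram of \cite[Section~4]{CGM}, reflected in the origin. We identify a rational ray with its primitive vector~$\rho$. The \emph{walls} are the two negative half-axes and the rational rays in the closed positive quadrant. Each wall carries a power series $f_\rho$. On the axes,
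$$f_{\pm\alpha_1}=1+y_1^b,\qquad f_{\pm\alpha_2}=1+y_2^c .$$
For $\rho$ in the positive quadrant, $f_\rho=1+\sum f_wy^w$, summed over $w\in L\cap\RR_{>0}\rho$. These series can be computed to any order.

A \emph{broken line} is a piecewise linear path $p:(-\infty,0]\to\RR^2-\{0\}$ with finitely many pieces. Each piece has a label $\gamma\in Q-\{0\}$ and velocity $-\gamma$. The label may change from $\gamma$ to $\gamma-w$ at a point of a wall $\rho$. The weight of this bend is the coefficient of $y^w$ in $f_\rho^{|\det(\gamma,\rho)|}$, and the weight of the line is the product over its bends.

Call $q\in\RR^2$ \emph{generic} if it lies on no rational line through the origin. Let $\co{x[\alpha]}{\gamma}_q$ be the total weight of the broken lines that end at $q$, have first label $\alpha$, and have last label $\gamma$. For $\alpha=0$, let it be $1$ if $\gamma=0$ and $0$ otherwise. Extend $\co{y}{\gamma}_q$ linearly in~$y$.

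We use the following known results.
\begin{enumerate}
\item[(D1)] All $f_w$ are nonnegative integers \cite[Theorem~1.13]{GHKK}. Outside $K$, we have $f_\rho\ne1$ exactly when $\rho$ is one of the $\alpha(m)$. For $w\in L\cap\Phi$ we have $f_{\tau w}=f_w$. See \cite[Section~4]{GP} and \cite[Sections~3 and~4]{CGM}.
\item[(D2)] $f_w\ge1$ for all $w\in L\cap\Phi$. This is \cite[Theorem~1]{GL}, combined with the change of lattice explained there; see also~\cite{BLM}.
\item[(D3)] The series $\sum_\gamma\co{y}{\gamma}_q\,y^{-\gamma}$ changes by the wall-crossing automorphisms as $q$ moves \cite[Theorem~3.5]{GHKK}. In particular, $\co{x[\alpha]}{\gamma}_q$ is unchanged as long as $q$ crosses no wall whose series has a term $y^w$ with $0<|w|\le|\alpha-\gamma|$.
\item[(D4)] For generic $q\in C_m$ we have $\co{y}{\gamma}_q=\co{y}{\gamma}_m$. For $m=1$ this is the main theorem of~\cite{CGM}. The other cases follow from (D3), because crossing the wall $\alpha(m)$ is the exchange relation.
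\item[(D5)] For $\alpha\in\ZZ_{\ge0}^2$, the coefficients of $x[\alpha]$ in $y_1,y_2$ sum to at most $2^{|\alpha|}$. Indeed, they count certain sets of edges of a lattice path of length~$|\alpha|$ \cite{LLZ1}.
\end{enumerate}

As in~\cite{CGM}, we use the fact that $\det(\gamma,p)$ is constant along a broken line. It is nonzero if the endpoint is generic. The line turns counterclockwise about the origin when this constant is positive, and clockwise otherwise.

\subsection{Proof of Proposition~\ref{pr:crit}}
Let $R$ be the open ray $\{s=0,\ t>0\}$. It is irrational, and only finitely many walls matter in (D3). Hence, by (D4),
\begin{equation}\label{eq:limit}
\co{y}{\gamma}_m=\co{y}{\gamma}_q\qquad\text{for all $q\in R$ and all $m\ll0$.}
\end{equation}
This and its mirror image prove stabilization.

Suppose that $\alpha\in C_m\cap Q$. Trace a broken line with last label $\alpha$ backwards from a generic point of $C_m$. It stays in the interior of $C_m$, so it has no bends. Thus
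\begin{equation}\label{eq:real}
a_\alpha(y)=\co{y}{\alpha}_m .
\end{equation}
So the inequalities \eqref{eq:crit} are necessary.

Conversely, assume \eqref{eq:crit}, and fix a generic $q\in C_m$ and a last label $\delta$. A broken line that ends at $q$ and avoids $K$ has first label outside $\Phi$. Such lines contribute a nonnegative amount to $\co{y}{\delta}_q$.

Cut every other line at its last point in $K$, and group the lines by the part after the cut. If the cut is at $q'\in R$, the line turns counterclockwise, so its label $\gamma$ at $q'$ lies in $H_-$. The part before the cut is an arbitrary broken line ending at $q'$ with last label $\gamma$. By \eqref{eq:limit}, the group contributes $\co{y}{\gamma}_-$ times a nonnegative weight. Cuts on the other boundary ray are treated symmetrically. Hence $\co{y}{\delta}_m\ge0$. \qed

\subsection{A formula for the limit coefficients}
Let $\alpha,\gamma\in H$, and let $I$ be an interval contained in $(\mu(\alpha),\infty)$. A \emph{bend sequence} from $\alpha$ to $\gamma$ is a sequence $w_1,\dots,w_k$ in $L\cap H\cap\ZZ_{\ge0}^2$, with $k\ge0$, whose slopes strictly increase and whose sum is $\alpha-\gamma$. Let $\rho_i$ be the ray of $w_i$. The weight of the sequence is
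\begin{equation}\label{eq:weight}
\prod_{i=1}^k\,[y^{w_i}]\,f_{\rho_i}^{\,n_i},\qquad n_i=\det(\alpha-w_1-\dots-w_{i-1},\ \rho_i).
\end{equation}
Let $W_I(\alpha,\gamma)$ be the total weight of the sequences whose slopes all lie in $I$. We abbreviate $W_\theta(\alpha,\gamma)=W_{(\mu(\alpha),\theta]}(\alpha,\gamma)$ and $W=W_\infty$.

In such a sequence, each vector $\alpha-w_1-\dots-w_i$ lies in $H$, because $\gamma$ does. By induction, its slope is less than that of $w_i$. Therefore all $n_i$ are positive. Splitting a sequence at the slope $\theta$ gives
\begin{equation}\label{eq:split}
W_{\theta'}(\alpha,\gamma)=\sum_{\delta\in H}W_\theta(\alpha,\delta)\,W_{(\theta,\theta']}(\delta,\gamma)\qquad(\mu(\alpha)<\theta<\theta'\le\infty).
\end{equation}
Here the sum is over those $\delta$ for which the first factor is nonzero; they satisfy $\mu(\delta)<\theta$. By (D1),
\begin{equation}\label{eq:inv}
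W_I(\alpha,\gamma)=W_{\lambda^{-2}I}(\tau\alpha,\tau\gamma)\qquad\text{if } I\subset(0,\infty).
\end{equation}

\begin{lemma}\label{lem:once}
A counterclockwise broken line meets $R$ at most once.
\end{lemma}

\begin{proof}
On $R$ the label has $s>0$. The next walls are the $\alpha(m)$ with $m\le0$, on which $s<0$, so bending there increases $s$. Suppose that the line reaches the wall $-\alpha_1$, with label $\gamma=(g_1,g_2)$. Then $s(\gamma)>0$ and $g_2>0$.

After this wall the label is $(g_1',g_2)$, where $g_1'\ge g_1-bg_2$. If the line reaches the wall $-\alpha_2$, then $g_1'<0$, and the next label is $\gamma'=(g_1',g_2-cj)$ with $j\le-g_1'$. Using $r_++r_-=c$ and $br_--1=r_-/r_+$, we get
$$s(\gamma')\le-r_-g_1'-g_2\le(br_--1)g_2-r_-g_1=-\frac{r_-}{r_+}\,s(\gamma)<0 .$$
All further walls before $R$ have $s>0$, so $s$ of the label stays negative. The line therefore cannot return to $R$.
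\end{proof}

\begin{proposition}\label{pr:formula}
Let $\gamma\in H$.
\begin{enumerate}
\item If $\alpha\in H\cap\ZZ_{\ge0}^2$, then $\co{x[\alpha]}{\gamma}_-=W(\alpha,\gamma)$.
\item If $\alpha\notin\Phi$ and $\gamma\in\Phi$, then $\co{x[\alpha]}{\gamma}_-=0$.
\item If $\alpha\in\Phi$, then $W(\alpha,\alpha)=1$. For $\gamma\ne\alpha$ we have $W(\alpha,\gamma)>0$ if and only if $\gamma\prec_-\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:limit}, we may count broken lines that end at a point $q\in R$. Those with last label $\gamma$ turn counterclockwise.

(1) By Lemma~\ref{lem:once}, such a line stays in the sector between $\alpha$ and $R$. Its bends therefore form a bend sequence with slopes greater than $\mu(\alpha)$. Conversely, given such a sequence, trace a line backwards from $q$. The label after the $i$th bend lies in $H$ and has smaller slope than $w_i$, so the line does meet $\rho_i$. Thus each sequence comes from exactly one line.

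(2) Traced backwards, the line enters $K$ and stays there, and all its labels lie in $\Phi$.

(3) In a nonempty sequence, every $w_i$ lies in $L\cap\Phi$ and has slope greater than $\mu(\alpha)$. The same then holds for the sum $\alpha-\gamma$, which means that $\gamma\prec_-\alpha$. Conversely, if $\gamma\prec_-\alpha$, the one-term sequence $\alpha-\gamma$ has positive weight by (D2).
\end{proof}

\begin{example}
Let $b=c=3$, $\alpha=(1,1)$ and $\gamma=(-5,-14)$. The only bend sequence of nonzero weight is the single vector $(6,15)$. We have $f_{(6,15)}=f_{(3,3)}=3$ and $n_1=3$, so $W(\alpha,\gamma)=9$. This agrees with the coefficient of $y_{-2}^{-1}y_{-1}^{-2}$ in $x[1,1]$, computed from the greedy recursion of~\cite{LLZ1}.
\end{example}

\section{Growth of the limit coefficients}\label{sec:growth}

Let $\Theta=\{\lambda^{2k}:k\in\ZZ\}\cup\{\infty\}$. This section proves the following.

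\begin{proposition}\label{pr:dom}
Let $\alpha,\beta\in\Phi$ satisfy $\alpha-\beta\in L$ and $s(\alpha)>s(\beta)$. For every $\varepsilon>0$ there is a $T>0$ such that
$$W_\theta(\beta,\gamma)\le\varepsilon\,W_\theta(\alpha,\gamma)$$
for all $\theta\in\Theta$ and all $\gamma\in H$ with $t(\gamma)<-T$.
\end{proposition}

We need an upper bound and a supermultiplicativity property.

\begin{lemma}\label{lem:upper}
There is a constant $C$, depending only on $b$ and $c$, such that
$$W_I(\alpha,\gamma)\le\exp\bigl(C\sqrt{s(\alpha)T}\,\bigr)$$
whenever $I\subset(0,\infty)$ and $T\ge\max(|t(\alpha)|,|t(\gamma)|)$.
\end{lemma}

\begin{proof}
We first show that $f_w\le2^{|w|+3}$ for $w\in L\cap\Phi$. Choose $v\in\{(1,1),(2,1)\}$ not parallel to $w$. Consider a broken line with first label $w+v$ and a single bend, at the point $w$, after which the label is $v$. It eventually enters the negative quadrant $C_1$, and its weight is at least $f_w$. The bound now follows from (D4) and (D5). In particular, for $\rho\in\Phi$,
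$$f_\rho(\tfrac14,\tfrac14)\le1+16\cdot2^{-|\rho|}.$$

Put $N=\sqrt{s(\alpha)T}$. By \eqref{eq:inv} we may assume that $s(\alpha)$ and $T$ are both at most $\lambda N$. Then all the vectors $\alpha-w_1-\dots-w_i$ in a bend sequence have size $O(N)$. So $n_i\le C_1N|\rho_i|$ for a constant $C_1$, and
$$4^{-|\alpha-\gamma|}\,W_I(\alpha,\gamma)\le\prod_{\rho\in\Phi}f_\rho(\tfrac14,\tfrac14)^{C_1N|\rho|}\le\exp\Bigl(16\,C_1N\sum_\rho|\rho|\,2^{-|\rho|}\Bigr).$$
The last sum converges, and $|\alpha-\gamma|=O(N)$.
\end{proof}

Let $\Sigma$ be a finite set of rational rays in $K$, and let $\alpha,\gamma$ be arbitrary vectors of $Q$. Consider the families $(w_\rho)_{\rho\in\Sigma}$ with $w_\rho\in L\cap\RR_{\ge0}\rho$ and $\sum w_\rho=\alpha-\gamma$. Put
$$n_\rho=\det\Bigl(\alpha-\sum_{\mu(\rho')<\mu(\rho)}w_{\rho'},\ \rho\Bigr).$$
Call the family \emph{admissible} if $n_\rho\ge0$ for every $\rho\in\Sigma$, including those with $w_\rho=0$. Let $A_\Sigma(\alpha,\gamma)$ be the sum of $\prod_\rho[y^{w_\rho}]f_\rho^{n_\rho}$ over the admissible families.

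If $\alpha,\gamma\in H$ and all slopes in $\Sigma$ exceed $\mu(\alpha)$, then every family is admissible. In that case $A_\Sigma(\alpha,\gamma)$ is the total weight of the bend sequences supported on $\Sigma$.

\begin{lemma}\label{lem:super}
$A_\Sigma(\alpha+\alpha',\gamma+\gamma')\ge A_\Sigma(\alpha,\gamma)\,A_\Sigma(\alpha',\gamma')$.
\end{lemma}

\begin{proof}
The sum of two admissible families is admissible, and the exponents $n_\rho$ add. Fix the sum of the two families, and go through the rays from the last to the first. At each ray use
$$\sum_{w+w'=w''}[y^w]f_\rho^{n}\cdot[y^{w'}]f_\rho^{n'}=[y^{w''}]f_\rho^{n+n'} .$$
Here $n+n'$ depends only on the fixed sum. Dropping the constraints on the individual families can only add nonnegative terms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:dom}]
The argument is modelled on Fekete's lemma. We build bend sequences for $\alpha$ out of many copies of a smaller system of sequences for $\beta$. The copies fill a proportion $1-\eta$ of the required size, which lowers the exponential growth rate by $O(\eta)$. The surplus $s(\alpha)-s(\beta)$ then raises it by a multiple of~$\sqrt\eta$.

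\smallskip
\emph{Step 1: rescaling.} Suppose that the statement fails. Then there are $\theta_i\in\Theta$ and $\gamma_i\in H$ with $t(\gamma_i)\to-\infty$ and
\begin{equation}\label{eq:bad}
W_{\theta_i}(\beta,\gamma_i)>\varepsilon\,W_{\theta_i}(\alpha,\gamma_i).
\end{equation}
Put $\sigma=s(\beta)$ and $\kappa=s(\alpha)-\sigma>0$. Choose $N_i=\lambda^{k_i}$ with $N_i^2\le-t(\gamma_i)<\lambda^2N_i^2$. Let $\alpha^i,\beta^i,\gamma^i$ be the images of $\alpha,\beta,\gamma_i$ under $\tau^{k_i}$, and put $\theta^i=\theta_i/N_i^2\in\Theta$. By \eqref{eq:inv}, inequality \eqref{eq:bad} also holds for these data.

We use $(s,t)$ as coordinates. After passing to a subsequence,
$$\frac{\alpha^i}{N_i}\to(\sigma+\kappa,0),\qquad\frac{\beta^i}{N_i}\to(\sigma,0),\qquad\frac{\gamma^i}{N_i}\to(\xi,-u),$$
where $0\le\xi\le\sigma$ and $1\le u\le\lambda^2$.

The vector $\beta^i-\gamma^i$ has slope at least $1/\sigma$, and it is a sum of vectors of slope at most $\theta^i$. So $\theta^i\ge1/\sigma$. The set $\Theta\cap[1/\sigma,\infty]$ is well ordered, so we may assume that $\theta^i$ is nondecreasing. By Lemma~\ref{lem:upper}, we may also assume that
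$$N_i^{-1}\log W_{\theta^i}(\beta^i,\gamma^i)\to E,\qquad 0\le E<\infty .$$
We will contradict \eqref{eq:bad} by showing that
\begin{equation}\label{eq:goal}
\liminf_{j\to\infty}\,N_j^{-1}\log W_{\theta^j}(\alpha^j,\gamma^j)>E .
\end{equation}
We first fix a small $\eta>0$, then a large $i$, and finally let $j\to\infty$. The positive constants $C_2,C_3,c_0,c_1$ below do not depend on $\eta$, $i$ or $j$.

\smallskip
\emph{Step 2: the system to be copied.} Put $M=\infty$ if $\xi>0$, and $M=\eta^{-2}$ if $\xi=0$. We claim that, for large $i$, there is a $\delta\in H$ such that
\begin{equation}\label{eq:model}
W_{\min(M,\theta^i)}(\beta^i,\delta)\ge\exp\bigl((E-C_2\eta)N_i\bigr)
\end{equation}
and such that $\delta-\gamma^i$ is zero or has slope in $(M,\theta^i]$.

If $\theta^i\le M$, take $\delta=\gamma^i$. Otherwise $\xi=0$, and we split $W_{\theta^i}(\beta^i,\gamma^i)$ at the slope $M$ by \eqref{eq:split}. There are $O(N_i^2)$ nonzero terms. In each of them, for large $i$,
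$$s(\delta)\le s(\gamma^i)+\frac{t(\beta^i-\gamma^i)}{M}\le3\lambda^2\eta^2N_i,\qquad |t(\delta)|,\ |t(\gamma^i)|\le\lambda^2N_i .$$
By Lemma~\ref{lem:upper}, the second factor of each term is at most $\exp(C_3\eta N_i)$. The largest term therefore gives the required $\delta$.

Let $\Sigma_0$ be the finite set of rays used by the bend sequences counted in \eqref{eq:model}. Their slopes lie in $(\mu(\beta^i),\min(M,\theta^i)]$.

\smallskip
\emph{Step 3: the remainder.} Put
$$n=\lfloor(1-\eta)N_j/N_i\rfloor,\qquad\alpha'=\alpha^j-n\beta^i,\qquad\gamma'=\gamma^j-n\delta .$$
Put also $v=\gamma^j-n\gamma^i$ and $w_0=\alpha'-v$. Then
$$\alpha'-\gamma'=w_0+n(\delta-\gamma^i)\in L .$$
As $j\to\infty$,
\begin{align*}
\alpha'/N_j&\to\bigl(\kappa+\eta\sigma,\ -(1-\eta)\,t(\beta)N_i^{-2}\bigr),\\
v/N_j&\to\eta\,(\xi,-u)+o(1),\\
w_0/N_j&\to\bigl(\kappa+\eta(\sigma-\xi),\ \eta u\bigr)+o(1),
\end{align*}
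where $o(1)$ tends to $0$ as $i\to\infty$. So for large $i$, and then large $j$,
$$s(\alpha')\ge\kappa N_j,\qquad t(\alpha')<0,\qquad\frac\kappa2\le\frac{s(w_0)}{N_j}\le2s(\alpha),\qquad\frac\eta2\le\frac{t(w_0)}{N_j}\le2\lambda^2\eta .$$

Fix once and for all a $\tau$-orbit in $L\cap\Phi$. Let $e$ be its element with
$$\frac{\eta}{16\lambda^2s(\alpha)}<\mu(e)\le\frac{\eta}{16\,s(\alpha)} .$$
The product $s(e)t(e)$ is constant on the orbit. So, up to bounded factors, $s(e)$ is $\eta^{-1/2}$ and $t(e)$ is $\eta^{1/2}$. Define
$$a=\Bigl\lfloor\frac{\kappa N_j}{4s(e)}\Bigr\rfloor,\qquad w_1=ae,\qquad w_2=\alpha'-\gamma'-w_1=(w_0-w_1)+n(\delta-\gamma^i).$$
We have $s(w_1)\le\kappa N_j/4$ and $t(w_1)\le\eta N_j/64$. Hence $w_0-w_1$ lies in $\Phi$, and its slope lies between $\eta/(8s(\alpha))$ and $8\lambda^2\eta/\kappa$. For small $\eta$ this interval is contained in $(\mu(e),1/\sigma)$. By Step~2, it follows that $w_2\in L\cap\Phi$ and $\mu(e)<\mu(w_2)\le\theta^j$.

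Let $\Sigma$ consist of $\Sigma_0$ and the rays of $w_1$ and $w_2$. For large $i$, and then large $j$, we have $\mu(\alpha^j)<\mu(\beta^i)<\mu(e)$. So all slopes in $\Sigma$ lie in $(\mu(\beta^i),\theta^j]$.

We check that the family from $\alpha'$ to $\gamma'$ with nonzero members $w_1,w_2$ is admissible. The vectors $\alpha'$ and $\alpha'-w_1$ have $s>0$ and $t<0$. Thus $n_\rho>0$ for every $\rho\in\Sigma$ up to and including the ray of $w_2$.

Any later ray $\rho$ lies in $\Sigma_0$. For such a ray, $n_\rho$ has the sign of $\ell(\gamma')$, where $\ell=\mu(\rho)\,s-t$. Since $\mu(\rho)\le M$, we have $\ell(\delta-\gamma^i)\le0$, and so $\ell(\gamma')\ge\ell(v)$. If $\xi>0$, then $s(v)>0>t(v)$. If $\xi=0$, then $\mu(\rho)\le\eta^{-2}$ and $v/N_j$ tends to $(0,-\eta u)+o(1)$. In both cases $\ell(v)>0$, provided that $i$ was chosen large enough and $j$ is large. This proves admissibility.

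By (D2), the bend $w_2$ has weight at least $1$. Let $n_1$ be the exponent at the ray of $e$. All vectors of the fixed orbit are the same multiple of a primitive vector. So $n_1$ is at least a constant times $s(\alpha')t(e)$, and both $a$ and $n_1-1$ are at least $c_0\sqrt\eta\,N_j$.

Again by (D2), the series on this ray dominates $1+y^e+y^{2e}+\cdots$ coefficientwise. Therefore
\begin{equation}\label{eq:gain}
A_\Sigma(\alpha',\gamma')\ge\binom{a+n_1-1}{a}\ge2^{\min(a,\,n_1-1)}\ge\exp\bigl(c_1\sqrt\eta\,N_j\bigr).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} We have $\alpha^j=n\beta^i+\alpha'$ and $\gamma^j=n\delta+\gamma'$. By Lemma~\ref{lem:super},
$$W_{\theta^j}(\alpha^j,\gamma^j)\ge A_\Sigma(\alpha^j,\gamma^j)\ge A_\Sigma(\beta^i,\delta)^n\,A_\Sigma(\alpha',\gamma').$$
By \eqref{eq:model} and \eqref{eq:gain}, the left side of \eqref{eq:goal} is at least
$$(1-\eta)(E-C_2\eta)+c_1\sqrt\eta .$$
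This exceeds $E$ for small $\eta$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $S\subset Q$ be finite and $y\in V_S$. Write $a_\alpha=a_\alpha(y)$ and $a^\pm=\max(\pm a,0)$. By Proposition~\ref{pr:formula},
\begin{equation}\label{eq:triang}
\co{y}{\beta}_-=a_\beta+\sum_{\alpha\succ_-\beta}W(\alpha,\beta)\,a_\alpha\qquad(\beta\in\Phi).
\end{equation}

\begin{lemma}\label{lem:finite}
There is a finite set $F\subset H$, depending only on $S$ and containing $S\cap\Phi$, with the following property. If $y\in V_S$ and $\co{y}{\beta}_-\ge0$ for all $\beta\in S\cap\Phi$, then
$$\sum_{\alpha\in S\cap\Phi}a_\alpha W_\theta(\alpha,\gamma)\ge0\qquad\text{for all }\theta\in\Theta\text{ and }\gamma\in H-F .$$
\end{lemma}

\begin{proof}
Choose $B\ge1$ that bounds all $W(\alpha,\beta)$ with $\alpha,\beta\in S\cap\Phi$. By \eqref{eq:triang},
$$a_\beta^-\le B\sum_{\alpha\succ_-\beta}a_\alpha^+\qquad(\beta\in S\cap\Phi).$$
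If $\alpha\succ_-\beta$, then $\alpha-\beta\in L$ and $s(\alpha)>s(\beta)$. Apply Proposition~\ref{pr:dom} to each such pair in $S\cap\Phi$, with $\varepsilon=1/(B|S|)$, and choose a common $T$. For $t(\gamma)<-T$ we get
$$\sum_\beta a_\beta^-W_\theta(\beta,\gamma)\le\frac1{|S|}\sum_\beta\sum_{\alpha\succ_-\beta}a_\alpha^+W_\theta(\alpha,\gamma)\le\sum_\alpha a_\alpha^+W_\theta(\alpha,\gamma),$$
where all sums are over $S\cap\Phi$.

Let $F$ be the set of $\gamma\in H$ such that $s(\gamma)\le s(\alpha)$ and $-T\le t(\gamma)\le t(\alpha)$ for some $\alpha\in S\cap\Phi$. This set is finite. If $\gamma\notin F$ and $t(\gamma)\ge-T$, every term of the sum in the lemma vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{th:poly}}
Suppose that $a_\alpha\ge0$ for $\alpha\in S-\Phi$, and that $\co{y}{\gamma}_-\ge0$ for $\gamma\in F$. For $\gamma\in H-F$, the cluster monomials contribute a nonnegative amount to $\co{y}{\gamma}_-$. So do the remaining terms, by Lemma~\ref{lem:finite} with $\theta=\infty$. Together with the mirror statement, this shows that finitely many of the inequalities \eqref{eq:crit} suffice.

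By \eqref{eq:limit} and \eqref{eq:real}, each of these inequalities says, on $V_S$, that one Laurent coefficient in one cluster is nonnegative. This gives (2). It also gives (1), by Gordan's lemma. \qed

\subsection{Proof of Theorem~\ref{th:decide}}
The greedy expansion of $y$ is computable: repeatedly subtract the greedy element attached to a maximal denominator vector. We may thus assume that $y\in V_S$ and that $a_\alpha\ge0$ for $\alpha\notin\Phi$. If $y$ is nonzero and not positive, a search through the clusters finds a negative coefficient. By Proposition~\ref{pr:crit} and symmetry, it remains to give a finite certificate for the condition
\begin{equation}\label{eq:side}
\co{y}{\gamma}_-\ge0\qquad\text{for all }\gamma\in H .
\end{equation}
The search for a negative coefficient and the search for the two certificates can then be run in parallel.

The automorphism $y_m\mapsto y_{m+2}$ permutes the greedy basis \cite[Proposition~1.8]{LLZ1}. It preserves \eqref{eq:side}, because $\tau H=H$ and $\alpha(m+2)=\tau\alpha(m)$ for $m\le-2$. After applying a power of it, we may assume that all nonzero $\alpha\in S$ lie in $H\cap\ZZ_{\ge0}^2$. For finite $\theta\in\Theta$ exceeding all their slopes, put
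$$y_\theta(\gamma)=\sum_{0\ne\alpha\in S}a_\alpha W_\theta(\alpha,\gamma)\qquad(\gamma\in H).$$
On the sector between $\alpha_1$ and the ray of slope $\theta$, the ratio $|w|/s(w)$ is bounded. The values of $s$ on a bend sequence from $\alpha$ sum to less than $s(\alpha)$. So only finitely many sequences occur, and $y_\theta$ is a computable function with finite support.

We claim that \eqref{eq:side} holds if and only if $y_\theta\ge0$ for some such $\theta$. If $y_\theta\ge0$, then \eqref{eq:split} gives
$$\co{y}{\gamma}_-=\sum_\delta y_\theta(\delta)\,W_{(\theta,\infty)}(\delta,\gamma)\ge0 .$$
Conversely, assume \eqref{eq:side}. Outside $F$ we have $y_\theta\ge0$ for every $\theta$, by Lemma~\ref{lem:finite}. On the finite set $F$ we have $y_\theta(\gamma)=\co{y}{\gamma}_-\ge0$ for large $\theta$. This proves the claim, and with it the first assertion.

For the second assertion, take $N=1,2,\dots$ in turn. Compute integer generators of the cone in $V_S$ cut out by the clusters with $|m|\le N$, and test them for positivity. By Theorem~\ref{th:poly}, they all pass for some $N$. \qed

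\subsection{Proofs of Theorem~\ref{th:signs} and Corollary~\ref{cor:neg}}
Assume (1), and let $\beta\in S^-$. Then $\beta\in\Phi$ by Proposition~\ref{pr:crit}. By \eqref{eq:triang}, some $\alpha'\succ_-\beta$ has $a_{\alpha'}>0$. The mirror argument gives $\alpha''$.

Now assume (2), and let $\beta\prec_-\alpha'$ be as there. The relation $\prec_-$ is transitive on $H$, because there it says that the difference lies in $L\cap\Phi$ and that the slope increases. By Proposition~\ref{pr:formula}(3), $W(\beta,\gamma)>0$ therefore implies $W(\alpha',\gamma)>0$. By Proposition~\ref{pr:dom}, the ratio $W(\beta,\gamma)/W(\alpha',\gamma)$ is at most $1$ for all but finitely many such $\gamma$. So this ratio is bounded. The same holds for $\alpha''$ with the sign $+$. Hence, for a large integer $B$, the element
$$B\sum_{\alpha\in S^+}x[\alpha]-\sum_{\beta\in S^-}x[\beta]$$
satisfies \eqref{eq:crit}. This proves Theorem~\ref{th:signs}.

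For the corollary, let $\beta\in\Phi$. Choose $w',w''\in L\cap\Phi$ on opposite sides of the ray of $\beta$. Theorem~\ref{th:signs}, with $S^-=\{\beta\}$ and $S^+=\{\beta+w',\beta+w''\}$, gives a positive element with $a_\beta<0$. Write it as a sum of indecomposable positive elements. One of them has $a_\beta<0$. The converse is part of Proposition~\ref{pr:crit}. \qed

\section{General coefficients}\label{sec:coeff}

Let $\hat\A$ be the completed universal cluster algebra of \cite[Section~6]{SZ}, with coefficient group $\hat{\mathbb P}$ and cluster variables $\hat y_m$. Proposition~6.1 of that paper gives an isomorphism $\psi:\A\otimes\ZZ\hat{\mathbb P}\to\hat\A$ that sends each $y_m$ to $\hat y_m$ times an element of $\hat{\mathbb P}$.

Every element of $\hat\A$ is thus uniquely a finite sum $\sum_{p\in\hat{\mathbb P}}p\,\psi(z_p)$ with $z_p\in\A$. Its Laurent coefficients in a cluster lie in $\ZZ_{\ge0}\hat{\mathbb P}$ if and only if each $z_p$ has nonnegative coefficients in that cluster. Theorems~\ref{th:poly}, \ref{th:decide} and~\ref{th:signs}, applied to each $z_p$, therefore describe the positive elements of $\hat\A$ as well.

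\end{document}
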